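\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{assume}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Proximity testing for algebraic geometry codes over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F_q$ be a finite field of characteristic $p$, and let $X$ range over an asymptotically good tower of curves over $\F_q$ whose steps have bounded degree. Suppose $C$ is an algebraic geometry code on the $N$ completely split points of $X$, and that its designed distance exceeds $2g(X)/p$ by a constant fraction of $N$. We construct an interactive oracle proof of proximity for $C$ in which the prover sends $O(N)$ bits and performs $O(N)$ bit operations, and the verifier makes $O(\log N)$ queries. This extends the FRI protocol for Reed--Solomon codes to asymptotically good codes over a fixed alphabet. Earlier extensions to algebraic geometry codes needed alphabets that grow with $N$. The protocol uses a table of $O(N)$ bits that is independent of the word being tested. For one-point codes on the Garcia--Stichtenoth tower, which attain the Tsfasman--Vl\u{a}du\c{t}--Zink bound, we compute each entry of this table in polylogarithmic time, so that the verifier needs no preprocessing.
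\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Suppose $\F_q$ is a finite field of characteristic $p$, and $C\subseteq \F_q^N$ is a linear code. In a public-coin \emph{interactive oracle proof of proximity} (IOPP) for $C$, a prover tries to convince a verifier that a word $w$ belongs to $C$. In each round the verifier sends random bits and the prover answers with a string. At the end the verifier reads a few symbols of $w$ and of these strings. It must accept codewords, and it must reject with good probability whenever the relative Hamming distance $\Delta(w,C)$ is large. For Reed--Solomon codes on suitable evaluation sets, the FRI protocol of Ben-Sasson, Bentov, Horesh and Riabzev \cite{FRI} achieves this with $O(N)$ field operations by the prover and $O(\log N)$ queries. It repeatedly folds the word into a shorter one.

Reed--Solomon codes require $q\ge N$. From now on $q$ is fixed. The natural substitutes are then algebraic geometry codes, which can be asymptotically good and which behave like Reed--Solomon codes under coordinatewise products. See \cite{BKKMS,BCGRS} for their use in proof systems, and \cite{LXYZ} for recent work on their proximity gaps. Two articles bear directly on proximity testing for these codes.

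Bordage, Lhotel, Nardi and Randriam \cite{BLNR} extended FRI to algebraic geometry codes whose Riemann--Roch spaces split suitably along a sequence of quotient curves. For Kummer curves they obtained a linear prover, over an alphabet of size about $N^{2/3}$. For the Hermitian tower they obtained a quasi-linear prover, over an alphabet of size polylogarithmic in $N$. Their work leaves open the case of a fixed alphabet, and hence all families of codes that attain the Tsfasman--Vl\u{a}du\c{t}--Zink bound.

Ron-Zewi and Rothblum \cite{RR20} constructed a general-purpose IOPP with short proofs and a constant number of queries. As is pointed out in \cite{BLNR}, it can be applied to algebraic geometry codes, but its prover is only known to run in polynomial time. One may instead combine a quasi-linear proof system such as \cite{Mie} with a fast encoder such as that of Li \cite{Li}. This costs polylogarithmic factors in both the proof length and the work of the prover.

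In this paper we treat the fixed-alphabet case by answering two questions:
\begin{enumerate}
\item Do asymptotically good algebraic geometry codes over $\F_q$ have an IOPP with linear proof length, a linear prover and logarithmically many queries?
\item For codes on the Tsfasman--Vl\u{a}du\c{t}--Zink bound, can the verifier of such an IOPP run in polylogarithmic time, knowing only the equations of the curves?
\end{enumerate}

The difficulty is that every fold along a cover of curves uses up a fixed fraction of the designed distance (see Proposition \ref{prop:obstruction}), whereas about $\log N$ folds are needed. We overcome it by alternating folds with the Frobenius map. The value of a function $f$ at a point determines the expansion of $f^{m}$ at that point to order $m$, when $m$ is a power of $p$. Passing from $f$ to $f^m$ therefore multiplies both the degree and the number of known coefficients by $m$, while the genus stays the same. The relative cost of a fold drops to $O(1/m)$. With $m$ of order $i^2$ in round $i$, the costs have a small sum and the proof still has linear length. Propositions \ref{prop:glue} and \ref{prop:frobenius} show that both operations can be undone on any large set of agreement.

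This leads to the following answer to Question (1) (see Theorem \ref{thm:protocol}). The towers we allow are those with separable steps of bounded degree, completely split evaluation points, and genus $O(N)$. The steps need not be Galois, and their ramification is unrestricted.

\begin{theorem}
\label{thm:main1}
Fix a tower as in Assumption $\ref{ass:tower}$, and fix $\eps,\eta\in(0,1)$. Let $X$ be a curve of genus $g$ in this tower, with its set $D$ of $N$ split points. Let $G$ be a divisor on $X$ with support outside $D$ and of degree $\rho N$, where $0\le\rho<1$, and let $C\subseteq\F_q^D$ be the code obtained by evaluating $L(G)$. Then there are a table of $O(N)$ bits and, for each $\ell\ge1$, a public-coin IOPP for $C$ using this table, with the following properties.
\begin{itemize}
\item[(i)] If $w\in C$ and the prover is honest, the verifier always accepts.
\item[(ii)] For every word $w$ and every prover, the verifier accepts with probability at most
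$$\eta+\left(\max\left\{1-\Delta(w,C),\;\rho^{1/3},\;\rho+\frac{2g}{pN}\right\}+2\eps\right)^{\ell}.$$
\item[(iii)] There are at most $\log_2N$ rounds. The honest prover sends $O(N)$ bits and computes them from $w$, the table and the challenges with $O(N)$ bit operations.
\item[(iv)] The verifier reads $O(\ell\log N)$ symbols of $w$, of the messages and of the table, each having $O(\log N\log\log N)$ bits. It runs in time $\ell\,(\log N)^{O(1)}$.
\end{itemize}
The implied constants depend only on the tower, $\eps$ and $\eta$.
\end{theorem}

Here bit operations may be counted as the gates of a Boolean circuit. For small $\eps$, the bound in (ii) is nontrivial as soon as the designed distance $N-\deg G$ exceeds $2g/p$ by a constant fraction of $N$. This includes all families with $\deg G\le N/2$ whose designed rate is bounded away from zero, which is the range used when codewords have to be multiplied. For smaller designed distances we obtain everything except the bound on the work of the prover (see Remark \ref{rem:highrate}).

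For the tower of Garcia and Stichtenoth \cite{GS} we make the table explicit. This answers Question (2) (see Proposition \ref{prop:GSsystem} and Example \ref{ex:49}).

\begin{theorem}
\label{thm:main2}
Let $q$ be a square, and let $C$ be a one-point code on the Garcia--Stichtenoth tower over $\F_q$, as in Assumption $\ref{ass:GS}$. Then the table in Theorem $\ref{thm:main1}$ can be chosen so that each entry is computable deterministically in time $(\log N)^{O(1)}$ from its index, the level of the curve and $\deg G$. Hence the verifier runs in time $\ell\,(\log N)^{O(1)}$ without any preprocessing. The prover can compute the whole table once in time $N(\log N)^{O(1)}$, after which each proof takes $O(N)$ bit operations.
\end{theorem}

We proceed as follows. In \S\ref{s:towers}, we construct the folding maps, describe the protocol and prove Theorem \ref{thm:main1}. In \S\ref{s:GS}, we use the Cartier operator to write down folding maps for the Garcia--Stichtenoth tower, and we prove Theorem \ref{thm:main2}. The appendix \S\ref{s:appendix} contains a weighted form of a lemma from \cite{DEEP} on random linear combinations of words.

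\section{Folding in towers of curves}
\label{s:towers}

All curves are smooth, projective and geometrically irreducible. The following hypotheses stay in force for the rest of the paper.

\begin{assume}
\label{ass:tower}
Let $\cdots\to X_2\to X_1\to X_0$ be finite separable morphisms of curves over $\F_q$, called the \emph{steps} of the tower, whose degrees lie between $2$ and a constant $d$. Let $D(X_0)$ be a non-empty set of rational points of $X_0$ that split completely in every $X_n$. Write $D(X_n)$ for its preimage in $X_n$, and put $N(X_n)=\#D(X_n)$. We assume that $g(X_n)\le\gamma N(X_n)$ for a constant $\gamma$ and all $n$.
\end{assume}

We call a divisor on a curve $X$ of the tower \emph{admissible} if it is defined over $\F_q$ and its support avoids $D(X)$.

\begin{nota}
\label{not:jets}
Choose a uniformizer at each point of $D(X_0)$. It is also a uniformizer at every point above that point, and we denote it by $z$ in all cases. Let $X$ be a curve of the tower, let $k$ be a finite extension of $\F_q$, and let $m\ge1$. A \emph{word of order $m$} on $X$ over $k$ is a map $w:D(X)\to k[[z]]/(z^m)$. A function that is regular on $D(X)$ defines such a word through its expansions. We say that the function \emph{agrees} with $w$ on a set $S$ if the two words are equal on $S$.

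For admissible $G$, put $L_k(G)=L(G)\otimes_{\F_q}k$, and let $C_m(G,k)$ be the space of words of order $m$ defined by $L_k(G)$. Two distinct words in $C_m(G,k)$ agree at no more than $(\deg G)/m$ points.

We use two local operations on words. If $r$ is a power of $p$ and $w$ has order $m$, then $w^r$ is a well-defined word of order $rm$, because
$$\Big(\sum_{l} c_lz^l\Big)^r=\sum_{l} c_l^rz^{rl}.$$
If $\pi:X\to Y$ is a step, then $\Tr(w)$ is the word of order $m$ on $Y$ given by $\Tr(w)(Q)=\sum_{\pi(P)=Q}w(P)$. Since $Q$ splits completely, this is compatible with the trace of functions.
\end{nota}

\begin{remark}
\label{rem:duality}
Let $\pi:X\to Y$ be a step with different divisor $R$, and let $G$ and $H$ be divisors on $X$ and $Y$. Put
\begin{equation}
\label{eq:B}
B=\pi^*H-G+R\qquad\mbox{and}\qquad \mathcal{E}=\pi_*\OO_X(B).
\end{equation}
By the definition of the different, $(f,u)\mapsto\Tr(uf)$ is a perfect pairing
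$$\pi_*\OO_X(G)\times\mathcal{E}\to\OO_Y(H)$$
of vector bundles on $Y$. In particular, $L(B)$ is the space of all homomorphisms $\pi_*\OO_X(G)\to\OO_Y(H)$. Comparing Euler characteristics and using the Hurwitz formula, we get
\begin{equation}
\label{eq:degE}
\deg\mathcal{E}=\deg B-\tfrac12\deg R\le\deg B.
\end{equation}
\end{remark}

A random fold needs at least two independent homomorphisms to choose from. The next result shows that, if nothing is done between the folds, the designed distance is exhausted after a bounded number of steps.

\begin{proposition}
\label{prop:obstruction}
For $0\le j\le n$, let $G_j$ be a divisor on $X_j$ over $\F_q$. Suppose that for each step $\pi:X_j\to X_{j-1}$ with $1\le j\le n$ there are two linearly independent homomorphisms $\pi_*\OO_{X_j}(G_j)\to\OO_{X_{j-1}}(G_{j-1})$. Then
$$\frac{\deg G_0}{N(X_0)}\ge\frac{\deg G_n}{N(X_n)}+\frac{n}{q+1}-2\gamma-2.$$
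\end{proposition}

\begin{proof}
Let $B_j$ be the divisor (\ref{eq:B}) for the $j$-th step. Since $\dim L(B_j)\ge2$, there is a non-constant map $X_j\to\mathbb{P}^1$ over $\F_q$ of degree at most $\deg B_j$. Hence $N(X_j)\le(q+1)\deg B_j$. By the Hurwitz formula,
$$\frac1{q+1}\le\frac{\deg B_j}{N(X_j)}=\frac{\deg G_{j-1}-2g(X_{j-1})+2}{N(X_{j-1})}-\frac{\deg G_j-2g(X_j)+2}{N(X_j)}.$$
Now sum over $j$.
\end{proof}

\begin{definition}
\label{def:system}
Let $\pi:X\to Y$ be a step, and let $G$ be an admissible divisor on $X$. A \emph{$(b,\beta)$-folding system} for $(\pi,G)$ consists of an admissible divisor $H$ on $Y$ and functions $u_1,\ldots,u_b\in L(B)$, with $B$ as in (\ref{eq:B}), such that
\begin{itemize}
\item[(a)] $u_1,\ldots,u_b$ generate the $\OO_Y$-module $\mathcal{E}$, and
\item[(b)] $\deg B\le\beta N(X)$.
\end{itemize}
\end{definition}

The divisor $B$ is then admissible, so the $u_a$ are regular on $D(X)$. Since $R$ is effective, condition (b) gives
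\begin{equation}
\label{eq:degH}
\frac{\deg H}{N(Y)}\le\frac{\deg G}{N(X)}+\beta.
\end{equation}

\begin{proposition}
\label{prop:exist}
There is a constant $\beta$, depending only on the tower, such that every pair $(\pi,G)$ as in Definition $\ref{def:system}$ has a $(3d,\beta)$-folding system.
\end{proposition}

\begin{proof}
Fix a non-constant function $x$ on $X_0$ without poles in $D(X_0)$. Its pole divisor $\Theta$ on $Y$ is admissible and has degree $\theta N(Y)$, where $\theta$ is a constant. Let $e=\deg\pi$. Choose $c'\in\mathbb{Z}$ minimal such that $B'=c'\pi^*\Theta-G+R$ has degree at least $2g(X)-1+e$. Then $\deg B'\le\beta'N(X)$, where $\beta'=2\gamma+1+\theta$.

By Riemann--Roch, $L(B')$ maps onto the space of functions on the $e$ points above a chosen point of $D(Y)$. Hence there are $f_1,\ldots,f_e\in L(B')$ forming a basis of $\mathcal{E}'=\pi_*\OO_X(B')$ at that point. They generate $\mathcal{E}'$ outside the zero divisor $Z$ of $f_1\wedge\cdots\wedge f_e$. By (\ref{eq:degE}), $\deg Z=\deg\mathcal{E}'\le\deg B'$.

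Choose $c\ge0$ minimal with $c\deg\Theta\ge\deg Z$, and put $H=(c'+c)\Theta$. Then $B=B'+c\pi^*\Theta$ and $\mathcal{E}=\mathcal{E}'(c\Theta)$. Since $1$ and $x^c$ generate $\OO_Y(c\Theta)$, the $2e$ functions $f_a$ and $x^cf_a$ generate $\mathcal{E}$ outside $Z$. Moreover, $\deg(B-\pi^*Z)\ge\deg B'>2g(X)-2$, so $\HH^1(Y,\mathcal{E}(-Z))=0$. Therefore a basis of the free $\OO_Z$-module $\mathcal{E}|_Z$ lifts to $e$ elements of $L(B)$, and these generate $\mathcal{E}$ at the points of $Z$. We add zeros to reach $3d$ functions. Finally,
$$\deg B\le\deg B'+e(\deg Z+\deg\Theta)\le\big((d+1)\beta'+\theta\big)N(X).\qedhere$$
\end{proof}

It is essential that $\beta$ does not depend on $G$. The next two results recover a function from its folds and from its $p$-th power. In their proofs we extend scalars to $k$, which changes neither degrees nor genera.

\begin{proposition}
\label{prop:glue}
Let $(H;u_1,\ldots,u_b)$ be a folding system for $(\pi,G)$, and let $w$ be a word of order $m$ on $X$ over $k$. Suppose $S\subseteq D(Y)$ satisfies
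$$m\,\#S>\deg H+\deg B,$$
and that for each $a$ some $h_a\in L_k(H)$ agrees with $\Tr(u_aw)$ on $S$. Then some $f\in L_k(G)$ agrees with $w$ on $\pi^{-1}(S)$.
\end{proposition}

\begin{proof}
Dualize the surjection $\OO_Y^{\oplus b}\to\mathcal{E}$ and twist by $H$. By Remark \ref{rem:duality}, we obtain an exact sequence of vector bundles
$$0\to\pi_*\OO_X(G)\xrightarrow{\;\Phi\;}\OO_Y(H)^{\oplus b}\to\mathcal{Q}\to0,\qquad\Phi(f)=(\Tr(u_af))_a.$$
The bundle $\mathcal{Q}(-H)$ is generated by global sections and has degree $\deg\mathcal{E}$.

At each point of $S$, the section $h=(h_a)_a$ is congruent to $\Phi(w)$ modulo $z^m$. Its image $\bar h$ in $\mathcal{Q}$ thus vanishes to order at least $m$ on $S$. Suppose $\bar h\ne0$. Then $\bar h$ is a section of a line subbundle $\mathcal{M}\subseteq\mathcal{Q}$ with $\deg\mathcal{M}\ge m\,\#S$. The bundle $(\mathcal{Q}/\mathcal{M})(-H)$ is generated by global sections, so its degree is non-negative. This gives $\deg\mathcal{M}\le\deg H+\deg\mathcal{E}$, which contradicts the hypothesis because of (\ref{eq:degE}).

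Hence $h=\Phi(f)$ for some $f\in L_k(G)$. Since $\Phi$ is locally split, it remains injective modulo $z^m$. It follows that $f$ agrees with $w$ on $\pi^{-1}(S)$.
\end{proof}

The argument for the following result is the one behind Tango's bound \cite{Tango} for the injectivity of Frobenius on cohomology.

\begin{proposition}
\label{prop:frobenius}
Let $G$ be an admissible divisor on $X$, and let $w$ be a word of order $m$ on $X$ over $k$. Suppose $F\in L_k(pG)$ agrees with $w^p$ on a set $S\subseteq D(X)$ with
$$m\,\#S>\deg G+\frac{2g(X)-2}{p}.$$
Then $F=f^p$ for some $f\in L_k(G)$ that agrees with $w$ on $S$.
\end{proposition}

\begin{proof}
The operator $\mathrm{d}$ commutes with multiplication by $p$-th powers. Hence $\mathrm{d}F$ is a global section of $\Omega_X(pG)$, a line bundle of degree $2g(X)-2+p\deg G$. At a point of $S$, the expansion of $F$ is a $p$-th power plus a multiple of $z^{pm}$. So $\mathrm{d}F$ vanishes there to order at least $pm$. The hypothesis forces $\mathrm{d}F=0$. Since $k$ is perfect, $F=f^p$ for a function $f$, and $f\in L_k(G)$. Finally, $f^p\equiv w^p \bmod z^{pm}$ implies $f\equiv w\bmod z^m$.
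\end{proof}

We now fix the parameters. Later rounds are shorter, so we can afford larger symbols in them and make the errors summable. A similar device is used in \cite{RR22}.

\begin{nota}
\label{not:parameters}
Let $X=X_n$ with $n\ge1$, and let $g,N,G,\rho,\eps,\eta$ be as in Theorem \ref{thm:main1}. For $0\le i\le n$, write $Y_i=X_{n-i}$, $D_i=D(Y_i)$ and $N_i=\#D_i$, so that $N_i\le2^{-i}N$. Let $\pi_i:Y_{i-1}\to Y_i$ be the steps. Fix constants $b$ and $\beta\ge1$ for which the folding systems below exist. Put $m_0=1$, $k_0=\F_q$ and $G_0=G$. For $1\le i\le n$, make the following definitions.
\begin{itemize}
\item[(a)] Let $\lambda_i=\min\{i^2,n\}$ and $\eps_i=\eps/(3b\lambda_i)$. Note that $\sum_{i=1}^n1/\lambda_i<3$.
\item[(b)] Let $m_i$ be the least power of $p$ with $m_i\ge((d+3)\beta+\gamma)\lambda_i/\eps^3$, and let $r_i=m_i/m_{i-1}$.
\item[(c)] Let $k_i$ be the smallest extension of $\F_q$ of $2$-power degree with $\#k_i\ge6b\lambda_i/(\eta\eps_i^4)$. Then $k_{i-1}\subseteq k_i$.
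\item[(d)] Let $(G_i;u_{i,1},\ldots,u_{i,b})$ be a $(b,\beta)$-folding system for $(\pi_i,r_iG_{i-1})$.
\end{itemize}
Put $C_i=C_{m_i}(G_i,k_i)$ and $\rho_i=(\deg G_i)/(m_iN_i)$, so that $C_0=C$ and $\rho_0=\rho$. By (\ref{eq:degH}), we have $\rho_i\le\rho_{i-1}+\beta/m_i$. Hence (a) and (b) give
\begin{equation}
\label{eq:rho}
\rho_i+\frac{d\beta+\gamma}{m_i}\le\rho+\eps^3\qquad\mbox{for }1\le i\le n.
\end{equation}
The entries of the \emph{table} are the expansions modulo $z^{m_i}$ of the functions $u_{i,a}$ at the points of $D_{i-1}$, together with the rows of a parity check matrix over $\F_q$ for $C_{m_n}(G_n,\F_q)$.
\end{nota}

\begin{definition}
\label{def:protocol}
The \emph{protocol} on input $w_0=w$ runs as follows.
\begin{itemize}
\item[(a)] For $i=1,\ldots,n$, the verifier sends independent uniform elements $\zeta_{i,2},\ldots,\zeta_{i,b}\in k_i$. Put $\zeta_{i,1}=1$ and
$$\widetilde w_i=\sum_{a=1}^b\zeta_{i,a}\,\Tr\big(u_{i,a}\,w_{i-1}^{r_i}\big).$$
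The prover answers with a word $w_i$ of order $m_i$ on $Y_i$ over $k_i$. The honest prover sends $w_i=\widetilde w_i$.
\item[(b)] The verifier reads all of $w_n$ and checks that $w_n\in C_n$.
\item[(c)] The verifier repeats the following test $\ell$ times independently. It chooses $P\in D_0$ uniformly and checks that $w_i(P_i)=\widetilde w_i(P_i)$ for $1\le i\le n$, where $P_i$ is the image of $P$ in $D_i$.
\end{itemize}
The verifier accepts if all checks succeed.
\end{definition}

\begin{theorem}
\label{thm:protocol}
For every choice of the folding systems in Notation $\ref{not:parameters}$, the table has $O(N)$ bits, and the protocol has properties $(\mathrm{i})$--$(\mathrm{iv})$ of Theorem $\ref{thm:main1}$. The implied constants depend only on the tower and on $b,\beta,\eps,\eta$.
\end{theorem}

\begin{proof}
If $f\in L_{k_{i-1}}(G_{i-1})$, then $f^{r_i}\in L_{k_i}(r_iG_{i-1})$, and $\Tr(u_{i,a}f^{r_i})\in L_{k_i}(G_i)$ by Remark \ref{rem:duality}. So $w_{i-1}\in C_{i-1}$ implies $\widetilde w_i\in C_i$, which proves (i).

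To prove (ii), we keep track of the failed checks by means of weights, as in the analysis of FRI in \cite{BCIKS}. We may assume that the prover is deterministic. Put
$$\alpha=\max\{\rho^{1/3},\,\rho+2g/(pN)\}+\eps.$$
Then both $\alpha$ and $\alpha^3$ are at least $\rho+\eps^3$. Given the first $i$ rounds, define a measure $\mu_i$ on $D_i$ and a number $A_i$ by
$$\mu_i(S)=\Pr_{P\in D_0}\big[P_i\in S\mbox{ and }w_j(P_j)=\widetilde w_j(P_j)\mbox{ for }1\le j\le i\big],\qquad A_i=\max_{c\in C_i}\mu_i\{w_i=c\}.$$
Thus $A_0=1-\Delta(w,C)$. If $w_n\in C_n$, then one test in part (c) of Definition \ref{def:protocol} succeeds with probability $\mu_n(D_n)=A_n$.

Fix $i\ge1$ and the first $i-1$ rounds. For $S\subseteq D_i$, put $\nu(S)=\mu_{i-1}(\pi_i^{-1}(S))$. Then $\nu(S)\le\#S/N_i$, because $P_i$ is uniformly distributed. Let $v_a=\Tr(u_{i,a}w_{i-1}^{r_i})$ and $A=\max\{A_{i-1},\alpha\}$. None of $\nu$, $v_a$, $A$ depends on the challenge of round $i$. We claim that
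\begin{equation}
\label{eq:claim}
\nu\{v_1=c_1,\ldots,v_b=c_b\}\le A\qquad\mbox{for all }c_1,\ldots,c_b\in C_i.
\end{equation}

Let $S$ be the set on the left. We may assume $\#S>\alpha N_i$, since otherwise $\nu(S)\le\alpha$. The divisor $B$ of the $i$-th folding system has degree at most $d\beta N_i$. So (\ref{eq:rho}) gives $m_i\,\#S>\deg G_i+\deg B$. By Proposition \ref{prop:glue}, some $F\in L_{k_i}(r_iG_{i-1})$ agrees with $w_{i-1}^{r_i}$ on $S'=\pi_i^{-1}(S)$. Next, we have
\begin{equation}
\label{eq:root}
\frac{\#S'}{N_{i-1}}>\alpha\ge\rho_{i-1}+\frac{2g(Y_{i-1})}{p\,m_{i-1}N_{i-1}}.
\end{equation}
For $i=1$ this holds by the definition of $\alpha$, and for $i\ge2$ it follows from (\ref{eq:rho}). By (\ref{eq:root}), Proposition \ref{prop:frobenius} applies to the divisor $rG_{i-1}$ and the word $w_{i-1}^r$, successively for $r=r_i/p,\,r_i/p^2,\ldots,1$. There is nothing to do if $r_i=1$. We obtain $f\in L_{k_i}(G_{i-1})$ that agrees with $w_{i-1}$ on $S'$. Applying a $k_{i-1}$-linear retraction $k_i\to k_{i-1}$ to the coefficients of $f$, we get a word of $C_{i-1}$ that agrees with $w_{i-1}$ on $S'$. Hence $\nu(S)=\mu_{i-1}(S')\le A_{i-1}$, which proves (\ref{eq:claim}).

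For $c\in C_i$, we have $\mu_i\{w_i=c\}\le\nu\{\widetilde w_i=c\}$. Distinct words of $C_i$ agree on at most a fraction $\rho+\eps^3\le A^3$ of $D_i$. Therefore (\ref{eq:claim}) and Lemma \ref{lem:combination} show that
$$A_i\le\max\{A_{i-1},\alpha\}+b\eps_i,$$
except with probability at most $2b/(\eps_i^4\,\#k_i)\le\eta/(3\lambda_i)$ over the challenge of round $i$. Summing over $i$, we see that $A_n\le\max\{A_0,\alpha\}+\eps$ except with probability at most $\eta$. This proves (ii).

For the remaining assertions, order each $D_{i-1}$ so that the fibers of $\pi_i$ are consecutive blocks. We have $m_i=O(\lambda_i)$ and $\log\#k_i=O(\log2\lambda_i)$. The fields $k_i$ have size polynomial in $\lambda_i$, so they and their embeddings can be found by exhaustive search. One symbol of $\widetilde w_i$ depends on at most $d$ symbols of $w_{i-1}$ and $bd$ entries of the table. It is computed from them with $O(i^{c})$ bit operations, for an absolute constant $c$. Since $\sum_i2^{-i}i^{c}$ converges, the work of the prover, the length of its messages and the size of the stored expansions are all $O(N)$. The parity check matrix has $O(n)$ rows of length $m_nN_n=O(n)$, and $n\le\log_2N$. This gives (iii) and the size of the table.

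The verifier reads $N_n=O(1)$ symbols and $O(n)$ rows in part (b) of Definition \ref{def:protocol}, and $O(n)$ symbols and entries in each test of part (c). Since $\lambda_i\le n$, each of these has $O(n\log2n)$ bits. This gives (iv).
\end{proof}

Theorem \ref{thm:main1} is a consequence of Proposition \ref{prop:exist} and Theorem \ref{thm:protocol}.

\begin{remark}
\label{rem:highrate}
The term $2g/(pN)$ was needed only for (\ref{eq:root}) with $i=1$. Suppose that the prover begins by sending the expansions modulo $z^{m_1}$ of the function defining $w$, the constant terms being read from $w$ itself. Then we can take $m_0=m_1$ and $r_1=1$, and the same proof gives (ii) without this term. The proof length is still $O(N)$, and (iv) is unchanged. This variant applies to every positive relative designed distance. However, the expansions are not local functions of $w$, and we do not claim that they can be found in linear time.
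\end{remark}

\begin{remark}
\label{rem:membership}
Suppose $\alpha<1$. The proof of (\ref{eq:claim}) with $S=D_i$ shows that if $w_{i-1}\notin C_{i-1}$, then some $v_a$ is not in $C_i$. In that case $\widetilde w_i\in C_i$ has probability at most $1/\#k_i$. Given the table, one can therefore decide exact membership in $C$ with $O(N)$ bit operations and one-sided error at most $\eta$, by running the honest prover and checking whether $w_n\in C_n$.
\end{remark}

\section{Folding in the Garcia--Stichtenoth tower}
\label{s:GS}

In this section we construct folding systems whose expansions can be computed one point at a time.

\begin{assume}
\label{ass:GS}
Let $q=s^2$. Let $X_j$ be the curve with function field $\F_q(x_0,\ldots,x_j)$, where
\begin{equation}
\label{eq:GS}
x_{i+1}^s+x_{i+1}=\frac{x_i^s}{\phi_i}\qquad\mbox{and}\qquad\phi_i=x_i^{s-1}+1.
\end{equation}
Put $\Lambda=\{a\in\F_q\;:\;a^s+a=0\}$, and let $D(X_0)$ consist of the points with $x_0\in\F_q-\Lambda$. On each $X_j$, let $\infty$ denote the unique pole of $x_0$. A \emph{one-point code} is a code given by a divisor $G=M\cdot\infty$.
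\end{assume}

We call a closed point $Q\ne\infty$ of $X_{j-1}$ a \emph{cusp} if $x_0(Q)\in\Lambda$, and \emph{plain} otherwise. For $0\le t\le j-1$, a cusp has \emph{type} $t$ if $x_0,\ldots,x_{t-1}$ vanish at it and $x_t$ takes a value in $\Lambda-\{0\}$. There is one further cusp, at which $x_0,\ldots,x_{j-1}$ all vanish, and we give it type $j$.

\begin{remark}
\label{rem:GSfacts}
We use the following facts from \cite[\S3]{GS}; see also \cite{SAKSD} and the proof of \cite[Lemma 4]{Li}. The step $\pi:X_j\to X_{j-1}$ is Galois of degree $s$, with $a\in\Lambda$ acting by $x_j\mapsto x_j+a$. The points of $D(X_0)$ split completely, $N(X_j)=(s-1)s^{j+1}$, and $g(X_j)\le s^{j+1}$. In particular, Assumption \ref{ass:tower} holds. Moreover:
\begin{itemize}
\item[(a)] The point $\infty$ is totally ramified. On $X_j$, the function $x_i$ has a pole of order $s^{j-i}$ there.
\item[(b)] The plain points and the cusp of type $j$ are unramified in $X_j$, and $x_j$ is regular above them. Above a plain point, all $x_i$ and $\phi_i$ are units.
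\item[(c)] A cusp $Q$ of type $t$ with $j/2\le t\le j-1$ is unramified in $X_j$. The function $x_j+x_t(Q)^2/x_{2t-j}$ is regular above $Q$.
\item[(d)] A cusp of type $t<j/2$ is totally ramified in $X_j$, and $x_j$ has a simple pole above it.
\item[(e)] At each ramified point of a step, the different exponent is $2s-2$. Consequently, a point with ramification index $e$ over $X_0$ has different exponent $2e-2$ over $X_0$.
\end{itemize}
\end{remark}

Parts (c) and (d) provide a local generator for each type of cusp. We have to patch these $j$ generators into a single function of degree $O(s^j)$. The natural way to do this would use fractional powers of the functions $Z_h$ defined next. The Cartier operator will serve as a substitute for such powers.

\begin{nota}
\label{not:GS}
Fix $j\ge1$. At a cusp of $X_{j-1}$ of type $t$, and at the points of $X_j$ above it, we rescale the valuation to a valuation $v$. We require $v(\phi_t)=1$ if $t<j$, and $v(x_{j-1})=1/s$ if $t=j$. Equation (\ref{eq:GS}) then gives
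\begin{equation}
\label{eq:val}
v(x_i)=s^{i-t}\quad\mbox{for }i<t,\qquad v(x_i)=-s^{t-i}\quad\mbox{for }t<i\le j,
\end{equation}
and $v(x_t)=0$ if $t<j$. As in \cite{SAKSD}, consider the products $\psi_h=\phi_0\cdots\phi_h$ for $0\le h\le j-1$, and put $\psi_{-1}=1$. By (\ref{eq:val}), $v(\psi_h)=s^{t-h}$ if $t\le h$, and $v(\psi_h)=0$ if $t>h$. On $X_{j-1}$, the pole order of $\psi_h$ at $\infty$ is $s^j-s^{j-1-h}$. Define
$$Z_h=\psi_h^{s-1}\phi_h\quad\mbox{for }0\le h\le j-1,\qquad Z_j=\psi_{j-2}\,x_{j-1}^s.$$
These formulas show that $v(Z_h)\ge1$ at the cusps of type $h$, and that $Z_h$ is a unit at all other points of $X_{j-1}-\{\infty\}$. Its pole order at $\infty$ is at most $s^{j+1}$.

For $0\le t\le j-1$, define
$$(y_t,\tau_t)=\left\{\begin{array}{ll}(x_j+x_t^2/x_{2t-j},\;x_0)&\mbox{if }2t\ge j,\\[.5ex](x_j,\;\psi_{j-1})&\mbox{if }2t<j.\end{array}\right.$$
Let $Q$ be a cusp of type $t$. If $2t\ge j$, then $y_t$ is regular above $Q$, by Remark \ref{rem:GSfacts}(c) and because $v(x_t-x_t(Q))=1\ge v(x_{2t-j})$. In both cases $\tau_t$ is a uniformizer of $X_{j-1}$ at $Q$. Indeed, if $2t\ge j$, then $Q$ is unramified over the zero of $x_0$. If $2t<j$, then the ramification index of $Q$ over $X_0$ is $s^{j-1-2t}$, so a uniformizer has valuation $s^{-t}/s^{j-1-2t}=v(\psi_{j-1})$.

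For $0\le h\le j$, let $\delta_{t,h}$ be the sum of $s^{-|h-i|}$ as $i$ runs through the list $0,\,2t-j,\,t,\,t,\,j-1,\,j$. By (\ref{eq:val}) and the formula for $v(\psi_{j-1})$,
\begin{equation}
\label{eq:delta}
v(y_t/\tau_t)\ge-\delta_{t,h}\quad\mbox{above the cusps of type }h,\qquad\mbox{and}\qquad\sum_{h}\delta_{t,h}\le18.
\end{equation}
\end{nota}

\begin{definition}
\label{def:y}
Let $p^\kappa$ be the least power of $p$ greater than $j$. Let $\mathcal{C}$ be the Cartier operator on $X_{j-1}$, and put $\omega=\mathrm{d}x_0/(x_0^s+x_0)^2$. For $0\le t\le j-1$, define
$$W_t=\prod_{0\le h\le j,\;h\ne t}Z_h^{\lceil p^\kappa\delta_{t,h}\rceil}\qquad\mbox{and}\qquad e_t=\frac{\mathcal{C}^\kappa(W_t\,\tau_t\,\omega)}{\tau_t\,\omega}.$$
Finally, let $y=\sum_{t=0}^{j-1}e_ty_t$, which is a function on $X_j$.
\end{definition}

\begin{lemma}
\label{lem:y}
The function $y$ has a pole of order at most $21s^{j+2}$ at $\infty$. It has a simple pole above each cusp of type $t<j/2$, and it has no other poles. At each cusp of type $t$ with $j/2\le t\le j-1$, the functions $1,y,\ldots,y^{s-1}$ generate $\pi_*\OO_{X_j}$.
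\end{lemma}

\begin{proof}
In terms of a uniformizer $z$ at any closed point, we have
\begin{equation}
\label{eq:cartier}
\mathcal{C}^\kappa\Big(\sum_lc_lz^l\,\frac{\mathrm{d}z}{z}\Big)=\sum_lc_{lp^\kappa}^{1/p^\kappa}z^l\,\frac{\mathrm{d}z}{z}.
\end{equation}
Hence $\mathcal{C}^\kappa$ preserves regularity, sends a simple pole to a simple pole, and satisfies
$$\ord(\mathcal{C}^\kappa\xi)\ge\frac{\ord(\xi)+1}{p^\kappa}-1.$$
By Remark \ref{rem:GSfacts}(e), the order of $\omega$ on $X_{j-1}$ is $0$ at plain points, $-2$ at cusps, and $2s^j-2$ at $\infty$.

At a plain point, $W_t$ is a unit and $\tau_t\omega$ has order $0$. So $e_t$ is regular there, and $y$ is regular above that point. At a cusp of type $t$, both $\tau_t\omega$ and $W_t\tau_t\omega$ have a simple pole, so $e_t$ is a unit. At a cusp of type $h\ne t$, we have $\ord(W_t\tau_t\omega)\ge\ord(W_t)-2$, and therefore
$$\ord(e_t\tau_t)\ge\frac{\ord(W_t)-1}{p^\kappa}-1+2>\frac{\ord(W_t)}{p^\kappa}.$$
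Thus $v(e_t\tau_t)>\delta_{t,h}$, and (\ref{eq:delta}) shows that $e_ty_t$ vanishes at all points above this cusp.

It follows that $y$ is regular above the cusp of type $j$, and that $y-e_ty_t$ vanishes above each cusp $Q$ of type $t<j$. If $2t<j$, then $y$ has a simple pole above $Q$ by Remark \ref{rem:GSfacts}(d). If $2t\ge j$, then $e_ty_t$ is regular above $Q$, and its conjugates $e_t(y_t+a)$, for $a\in\Lambda$, differ from each other by units. So its powers with exponents $0,\ldots,s-1$ form a basis of $(\pi_*\OO_{X_j})_Q$. Since $Q$ is unramified, $y$ and $e_ty_t$ are congruent modulo the maximal ideal of $Q$. By Nakayama's lemma, $1,y,\ldots,y^{s-1}$ form a basis as well.

By (\ref{eq:delta}), the exponents in $W_t$ add up to at most $18p^\kappa+j\le19p^\kappa$. Hence $\ord_\infty(W_t)\ge-19p^\kappa s^{j+1}$ on $X_{j-1}$. Since $0\le\ord_\infty(\tau_t\omega)\le2s^j$, we obtain $\ord_\infty(e_t)\ge-19s^{j+1}-2s^j\ge-20s^{j+1}$. On $X_j$, the pole order of $e_t$ at $\infty$ is therefore at most $20s^{j+2}$, while that of $y_t$ is at most $2s^j$.
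\end{proof}

\begin{proposition}
\label{prop:GSsystem}
There is a constant $\beta$, depending only on $s$, with the following property. For all $j\ge1$ and $M\in\mathbb{Z}$, the step $\pi:X_j\to X_{j-1}$ and the divisor $M\cdot\infty$ have a $(4s-1,\beta)$-folding system with $H=M'\cdot\infty$, where $M'$ is given by $(\ref{eq:Mprime})$ below. Given $M$ modulo $s$ and the coordinates of $P\in D(X_j)$, the expansions modulo $z^m$ of its functions at $P$ can be computed in time polynomial in $j$ and $m$. Here $z=x_0-x_0(P)$.
\end{proposition}

\begin{proof}
Let $c=42s^3$. Let $a_0$ be the integer with $s-1\le a_0\le2s-2$ and $a_0\equiv-M-2\bmod s$. Put
\begin{equation}
\label{eq:Mprime}
T=cs^j+2s(s^j-1)+a_0\qquad\mbox{and}\qquad M'=\frac{T+M-2s+2}{s}.
\end{equation}
By Remark \ref{rem:GSfacts}, the divisor $B$ in (\ref{eq:B}) has coefficient $T$ at $\infty$, coefficient $2s-2$ above each cusp of type $t<j/2$, and coefficient $0$ elsewhere. Hence $\deg B\le T+\deg R\le T+2g(X_j)+2s$, which is at most $\beta N(X_j)$ for a suitable $\beta$. We take the following $4s-1$ functions:
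$$\begin{array}{lll}
\mathrm{(I)}&y^a&\mbox{for }0\le a\le2s-2,\\[.5ex]
\mathrm{(II)}&\psi_{j-1}^2\,x_j^a&\mbox{for }0\le a\le s-1,\\[.5ex]
\mathrm{(III)}&x_0^c\,\psi_{j-1}^2\,x_j^a&\mbox{for }a_0-s+1\le a\le a_0.
\end{array}$$

The functions (I) lie in $L(B)$ by Lemma \ref{lem:y}, since $(2s-2)\cdot21s^{j+2}\le cs^j$. Above a cusp of type $t<j$, we have $v(\psi_{j-1}^2x_j^a)=(2s-a)s^{t-j}\ge0$. So the functions (II) and (III) have no pole other than $\infty$. There the pole orders of (III) are $T-s+1,\ldots,T$, and those of (II) are smaller. Hence they also lie in $L(B)$.

We check that $\mathcal{E}=\pi_*\OO_{X_j}(B)$ is generated at each point of $X_{j-1}$. At a totally ramified point, it suffices to have sections with each of the $s$ largest pole orders that $B$ allows. These are supplied by (III) at $\infty$, and by (I) at the cusps of type $t<j/2$. At all other points $\mathcal{E}$ coincides with $\pi_*\OO_{X_j}$. At the cusps of type $t$ with $j/2\le t\le j-1$, it is generated by (I), by Lemma \ref{lem:y}. At the plain points and at the cusp of type $j$, it is generated by (II), because there $\psi_{j-1}$ is a unit, $x_j$ is regular, and the conjugates of $x_j$ differ by units.

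It remains to compute the expansions. Suppose the expansion of $x_i$ at $P$ is known, and let $\xi$ be the expansion of $x_i^s/\phi_i$ without its constant term. By (\ref{eq:GS}),
$$x_{i+1}=x_{i+1}(P)+\sum_{l\ge0}(-1)^l\xi^{s^l}.$$
In this way we find $x_0,\ldots,x_j$ modulo $z^{p^\kappa m}$, where $p^\kappa\le pj$. All denominators in Notation \ref{not:GS} and Definition \ref{def:y} have order $0$ at $P$, and all exponents are $O(j)$. By (\ref{eq:cartier}), the expansion of $W_t\tau_t\omega/\mathrm{d}z$ modulo $z^{p^\kappa m}$ determines $e_t$ modulo $z^m$. So the functions (I)--(III) are obtained by polynomially many operations on power series of length $O(jm)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main2}$]
In Notation \ref{not:parameters}(d), use the folding systems of Proposition \ref{prop:GSsystem}. Every $G_i$ is then a multiple of $\infty$, whose coefficient is found from (\ref{eq:Mprime}). We index a point of $D(X_j)$ by its value of $x_0$ and by the choice of one of the $s$ roots of (\ref{eq:GS}) at each step. Its coordinates can then be found with $O(j)$ operations in $\F_q$. Since $j\le n$ and $m_i=O(n)$, each stored expansion is computable in time polynomial in $n$. By (\ref{eq:rho}), $L(G_n)$ is the space of polynomials in $x_0$ of degree at most $\deg G_n$, and this bound is at most a constant times $n$. So the parity check matrix is also computable in time polynomial in $n$. As $n\le\log_2N$, the result follows from Theorem \ref{thm:protocol}.
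\end{proof}

\begin{example}
\label{ex:49}
Let $q=49$ and $G=(N/2)\cdot\infty$. Since $g\le N/6$, these codes have rate at least $1/3$ and relative distance at least $1/2$. The Gilbert--Varshamov bound at this distance gives a rate below $0.325$. We have $\rho+2g/(pN)\le1/2+1/21$ and $\rho^{1/3}<0.794$. Taking $\eps=0.003$, we see that every word at relative distance at least $0.21$ from the code is accepted with probability at most $\eta+0.8^{\ell}$.
\end{example}

\section{Appendix: Random linear combinations of words}
\label{s:appendix}

The following is a version, with weights and vector-valued symbols, of the ``one-and-a-half Johnson bound'' of Ben-Sasson, Goldberg, Kopparty and Saraf \cite{DEEP}. We include a proof, which follows their argument with triples.

\begin{lemma}
\label{lem:combination}
Let $k$ be a finite field, let $V$ be a $k$-vector space, and let $D$ be a finite set. Let $\nu$ be a measure on $D$ with $\nu(S)\le\#S/\#D$ for all $S$. Let $A\ge0$ and $0<\eps\le1$. Suppose $C\subseteq V^D$ is a $k$-subspace in which distinct words agree at no more than $A^3\,\#D$ points, and that $v_1,\ldots,v_b\in V^D$ satisfy
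$$\nu\{v_1=c_1,\ldots,v_b=c_b\}\le A\qquad\mbox{for all }c_1,\ldots,c_b\in C.$$
Choose $\zeta_2,\ldots,\zeta_b\in k$ uniformly and independently. Then, except with probability at most $2b/(\eps^4\,\#k)$,
$$\nu\{v_1+\zeta_2v_2+\cdots+\zeta_bv_b=c\}\le A+(b-1)\eps\qquad\mbox{for all }c\in C.$$
\end{lemma}

\begin{proof}
Suppose first that $b=2$. Let $\Gamma$ be the set of $\zeta\in k$ for which there is $c_\zeta\in C$ such that $S_\zeta=\{v_1+\zeta v_2=c_\zeta\}$ has $\nu(S_\zeta)>A+\eps$. We show that $\#\Gamma\le2/\eps^4$, and we may assume $\eps^3\,\#\Gamma>1$.

For independent uniform $\zeta,\zeta',\zeta''\in\Gamma$, convexity gives
$$\mathbb{E}\,\frac{\#(S_\zeta\cap S_{\zeta'}\cap S_{\zeta''})}{\#D}=\frac1{\#D}\sum_{P\in D}\Pr[P\in S_\zeta]^3\ge(A+\eps)^3\ge A^3+\eps^3.$$
So the intersection has more than $A^3\,\#D$ points for at least $\eps^3(\#\Gamma)^3$ triples. At most $(\#\Gamma)^2$ of these have $\zeta'=\zeta''$. Hence there are $\zeta'\ne\zeta''$ and a set $\Gamma'\subseteq\Gamma$ with $\#\Gamma'\ge\eps^3\,\#\Gamma-1$ such that the intersection is this large for all $\zeta\in\Gamma'$.

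Define $c,c'\in C$ by $c+\zeta'c'=c_{\zeta'}$ and $c+\zeta''c'=c_{\zeta''}$. Then $S=S_{\zeta'}\cap S_{\zeta''}$ equals $\{v_1=c,\,v_2=c'\}$, so $\nu(S)\le A$. For $\zeta\in\Gamma'$, the words $c_\zeta$ and $c+\zeta c'$ agree on $S_\zeta\cap S$, so they are equal. It follows that the sets $S_\zeta-S$, for $\zeta\in\Gamma'$, are pairwise disjoint. Each has measure greater than $\eps$, so $\#\Gamma'\le1/\eps$. This gives $\#\Gamma\le2/\eps^4$.

For $b>2$, apply this case to the space $C^{b-1}\subseteq(V^{b-1})^D$ and the two words $(v_1,\ldots,v_{b-1})$ and $(v_b,0,\ldots,0)$. For all but $2/\eps^4$ values of $\zeta_b$, the words $v_1+\zeta_bv_b,\,v_2,\ldots,v_{b-1}$ satisfy the hypothesis of the lemma with $A+\eps$ in place of $A$. The lemma follows by induction on $b$.
\end{proof}

\end{document}
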